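\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{conjecture}{Conjecture}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\F{\mathrm{F}}
\def\cF{\mathcal{F}}
\def\cC{\mathcal{C}}
\def\eps{\epsilon}
\let\le\leqslant
\let\ge\geqslant

\begin{document}

\title{Nonlinear rotations on a lattice: the fate of every orbit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study a two-parameter family of piecewise affine maps of $\Z^2$ for which Alwani and Vivaldi showed that either the periodic points or the escaping points have density one. We prove their conjecture that this alternative holds for every point, and we find all periods and the rate of escape. For real parameters with irrational ratio, we show that every orbit oscillates, that Lebesgue measure is ergodic, and that the locally finite ergodic measures form a one-parameter family. The proofs rest on an exact renormalization of the first-return map, which we identify with a section of the flow on Hooper's parabola surface.
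\end{abstract}
\maketitle

\section{Introduction}\label{section:Introduction}

An orbit of a smooth area-preserving map may be trapped by an invariant curve. On a lattice, orbits can step over one another, and their boundedness becomes a question of arithmetic. Lattice maps have been studied since the experiments of Rannou \cite{Rannou}, and a similar loss of confinement occurs for discontinuous twist maps \cite{AZ}. In both settings it is seldom possible to account for all orbits.

In this paper we do so for the map $\cF$ given by
\begin{equation}\label{eq:Map}
\begin{array}{rcl}
y_{t+1}&=&y_t-\mathrm{sign}(x_t)\\
x_{t+1}&=&x_t+\alpha y_{t+1}+\beta
\end{array}
\qquad\quad 0\le\beta<\alpha,
\end{equation}
where $\mathrm{sign}(x)$ is $1$ for $x\ge0$ and $-1$ for $x<0$. With integer parameters, $\cF$ acts on $\Z^2$ and models the islands of the discrete twist map of Zhang and Vivaldi \cite{ZV}. Its orbits wind around the origin, and we write $\F$ for the first-return map to the ray $\{(x,0):x\ge0\}$. Building on \cite{ZV}, Alwani and Vivaldi \cite{AV} proposed the following.

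\begin{conjecture}
Let $\alpha,\beta$ be integers, and put $\overline\alpha=\alpha/\gcd(\alpha,2\beta)$. For odd $\overline\alpha$, every orbit in $\Z^2$ is periodic, and only finitely many have an $\F$-period other than $\overline\alpha$. For even $\overline\alpha$, every orbit escapes to infinity.
\end{conjecture}

The main theorem of \cite{AV} establishes this behaviour on a set of density one. We remove the exceptional set, and also the assumption of integrality. From now on $\alpha$ and $\beta$ are real, $\cF$ acts on $\R\times\Z$, and $\F$ acts on $[0,\infty)$. When $\beta/\alpha$ is rational we write $2\beta/\alpha=p/q$ in lowest terms, with $q\ge1$.

\begin{theorem}\label{thm:Main}
\begin{enumerate}
\item[(i)] If $q$ is odd, then every orbit of $\cF$ is periodic. The $\F$-period of $x$ is at most $q$, and it equals $q$ whenever $x\ge\alpha(q^2-1)/8$.
\item[(ii)] If $q$ is even, then every orbit of $\cF$ escapes to infinity in both time directions, and for each $x$
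$$
\F^t(x)=\frac{2\alpha}{q^2}\,t^2+O(|t|),\qquad t\to\pm\infty .
$$
\item[(iii)] If $\beta/\alpha$ is irrational, then every orbit of $\cF$ oscillates: in each time direction it is unbounded, and it visits some bounded set infinitely often. If moreover $\beta/\alpha$ is badly approximable, then for each $x$
$$
\max_{0\le s\le t}\F^s(x)\asymp(\log t)^2,\qquad t\to\infty .
$$
\end{enumerate}
\end{theorem}

For integer parameters $q=\overline\alpha$, so (i) and (ii) prove the conjecture. The exceptional periods near the origin are all determined in theorem \ref{thm:Periods}.

Our second result describes the statistics of case (iii). A Borel measure on $[0,\infty)$ is \textit{locally finite} if it is finite on bounded sets.

\begin{theorem}\label{thm:Measures}
Let $\beta/\alpha$ be irrational. There are non-atomic measures $\nu_\lambda$, $\lambda\ge2$, such that the locally finite $\F$-invariant measures are precisely the integrals $\int\nu_\lambda\,d\sigma(\lambda)$, where $\sigma$ is a measure on $[2,\infty)$ with all moments finite. This representation is unique, and the ergodic measures are the multiples of the $\nu_\lambda$. The measure $\nu_2$ is Lebesgue measure. In particular, $\F$ is conservative and ergodic, and almost every orbit is dense in the ray.
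\end{theorem}

The starting point is an observation which we have not found in the literature: $\F$ is a section of the straight-line flow on the infinite translation surface that Hooper \cite{H08,H14} built from the convex hull of the points $(n,n^2)$. Hooper computed the affine symmetries of this surface. He showed that a rational direction is either completely periodic or decomposes into strips, and that in an irrational direction the flow is recurrent and has no closed trajectories. Once the identification is made, the bare alternative between periodicity and escape can therefore be deduced from his work, and our renormalization is a one-dimensional form of his symmetries. The periods, the growth laws, the oscillation of every orbit and theorem \ref{thm:Measures} require further arguments.

The classification in theorem \ref{thm:Measures} is the one conjectured for this surface in \cite[section 1]{H14}. Analogous classifications are known for the infinite staircase \cite{ANSS,HHW}, and for surfaces built from graphs without vertices of valence one \cite{H15}. The latter hypothesis excludes the parabola surface, whose graph is a half-line. We borrow from \cite{H15} the strategy of inverting the adjacency operator on a cone of mass distributions; the end-point of the half-line is dealt with in lemmas \ref{lemma:Decay} and \ref{lemma:Key}. Our proofs do not depend on the results of these papers.

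In section \ref{section:FirstReturnMap} we factor $\F$ into two involutions and represent its orbits by a graph. In section \ref{section:Renormalization} we show that a continued fraction algorithm acts exactly on these graphs (lemma \ref{lemma:Renormalization}). This takes the place of the large-amplitude limit used in \cite{AV}, and no points are lost. The three parts of theorem \ref{thm:Main} are proved in sections \ref{section:Periodic}, \ref{section:Escape} and \ref{section:Oscillating}, and theorem \ref{thm:Measures} in section \ref{section:Measures}.

Theorem \ref{thm:Main} also covers the action of (\ref{eq:Map}) on the whole plane. Each set $\R\times(y_0+\Z)$ is invariant, and a vertical translation takes it to $\R\times\Z$, replacing $\beta$ by $\beta+\alpha y_0$ modulo $\alpha$. In particular, the theorem applies to the lattices over real quadratic rings proposed in \cite{AV}. Since quadratic irrationals are badly approximable, part (iii) accounts for the recurrence and the weak instability that were observed there numerically.

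\section{First-return map}\label{section:FirstReturnMap}

In this section we express $\F$ in terms of reflections of intervals. For $m\ge0$ let
$$
X_m=\sum_{i=1}^m(\alpha i-\beta),\qquad Y_m=\sum_{i=0}^{m-1}(\alpha i+\beta).
$$
The next result recasts the formulae of \cite[section 2]{AV}.

\begin{proposition}\label{prop:F}
Given $x\ge0$, define $m\ge1$, $\xi$ and $n\ge0$ by
$$
X_{m-1}\le x<X_m,\qquad \xi=X_{m-1}+X_m-x,\qquad Y_n<\xi\le Y_{n+1}.
$$
Then $\F(x)=Y_n+Y_{n+1}-\xi$. Every orbit of $\cF$ is a concatenation of excursions from the ray to itself, and along the excursion starting at $(x,0)$ we have $|x_t|+\alpha y_t^2/2=x+O(1+\sqrt x)$.
\end{proposition}

\begin{proof}
Put $x'=Y_n+Y_{n+1}-\xi$. By (\ref{eq:Map}), the orbit of $(x,0)$ runs through the points
$$
\begin{array}{ll}
(x-X_i,\,-i)&\quad i=0,\dots,m-1,\\
(X_{i-1}-\xi,\,-i)&\quad i=m,\dots,1,\\
(Y_{i+1}-\xi,\,i)&\quad i=0,\dots,n-1,\\
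(x'-Y_i,\,i)&\quad i=n,\dots,0.
\end{array}
$$
The first coordinate is negative precisely in the two middle rows. This gives $\F(x)=x'$. It also gives the estimate, because $X_i$ and $Y_i$ are $\alpha i^2/2+O(i)$.

In any forward orbit the sign of $x_t$ changes infinitely often, since a constant sign $s$ would force $sx_t\to-\infty$. If $x_{t-1}<0\le x_t$, then $\alpha y_t+\beta>0$, so $y_t\ge0$. From there $y$ decreases to $0$ while $x$ does not decrease, and the orbit meets the ray. Both $\cF$ and $\F$ are bijections, so the excursions exhaust the orbit.
\end{proof}

It therefore suffices to prove theorem \ref{thm:Main} for $\F$. Let
$$
a=\min(\beta,\alpha-\beta),\qquad b=\alpha/2-a.
$$
We divide $[0,\infty)$ into consecutive intervals $J_n=[e_{n-1},e_n]$, where $e_{-1}=e_0=0$ and
\begin{equation}\label{eq:Lengths}
|J_n|=\begin{cases}na& n\text{ odd}\\ nb& n\text{ even.}\end{cases}
\end{equation}
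If $2\beta\le\alpha$, then $e_{2m}=X_m$ and $e_{2m-1}=Y_m$; otherwise $X$ and $Y$ are interchanged. For $n\ge0$ let
$$
\rho_n(x)=e_{n-1}+e_{n+1}-x,\qquad x\in J_n\cup J_{n+1}.
$$

To deal with end-points we use the customary device of doubling. A \textit{vertex} is a symbol $x^+$ with $x\ge0$, or $x^-$ with $x>0$, regarded as lying immediately to the right, or to the left, of $x$. We set $c+x^\pm=(c+x)^\pm$ and $c-x^\pm=(c-x)^\mp$. Each vertex lies in exactly one interval $J_n$, and $n\ge1$ is its \textit{label}. Joining each vertex $v$ of $J_n\cup J_{n+1}$ to $\rho_n(v)$ by an \textit{edge of type $n$}, we obtain a graph, the \textit{meander}. (Finite graphs of this kind were introduced in \cite{DK}.) A vertex with label $n$ has two edges, of types $n-1$ and $n$, and every edge joins vertices of opposite signs.

The $\rho_n$ with $n$ even combine into an involution $R_0$ of the vertices, and those with $n$ odd into an involution $R_1$. Proposition \ref{prop:F} says that $\F(x)^+=R_0R_1(x^+)$ if $2\beta\le\alpha$, and $\F(x)^+=R_1R_0(x^+)$ otherwise. Thus the orbits of $\F$ correspond to the components of the meander, one iteration being two edges. A \textit{half-orbit} is an infinite walk which never uses the same edge twice in succession. It represents a forward or a backward orbit of $\F$.

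We can now explain the connection with \cite{H14}. Let $Q$ be the convex hull of $\{(n,n^2):n\in\Z\}$. The parabola surface is obtained by gluing each side of $Q$ to the corresponding side of $-Q$ by a translation. The linear form $\pi(s,t)=(\alpha/2-\beta)s+\alpha t/2$ takes the value $X_m$ at $(m,m^2)$ and $Y_m$ at $(-m,m^2)$. Parametrise its level lines by $\pi$ in $Q$ and by $-\pi$ in $-Q$. Crossing a side then applies one of the reflections $\rho_n$. Hence the successive chords of $Q$ on a trajectory of slope $2\beta/\alpha-1$ form an orbit of $\F$.

\section{Renormalization}\label{section:Renormalization}

In this section we relate meanders with different parameters, using the continued fraction with even partial quotients (see \cite{KL}). Let $\ell_0=\max(a,b)$ and $\ell_1=\min(a,b)$. As long as $\ell_{k-1}>\ell_k>0$, choose an even integer $2j_k$ nearest to $\ell_{k-1}/\ell_k$, and write
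\begin{equation}\label{eq:ECF}
\ell_{k-1}=2j_k\ell_k+\eps_k\ell_{k+1},\qquad j_k\ge1,\quad \eps_k=\pm1,\quad 0\le\ell_{k+1}\le\ell_k.
\end{equation}
The index $k$ is \textit{neutral} if the digit $(j_k,\eps_k)$ equals $(1,-1)$, and \textit{active} otherwise.

Suppose that $\beta/\alpha$ is rational, and let $h=\alpha/2q$. Then $a/h$ and $b/h$ are coprime integers with sum $q$, and $a/h\equiv p\pmod 2$. Each step preserves coprimality, and $\ell_{k+1}\equiv\ell_{k-1}\pmod{2h}$. So the algorithm stops after some number $d\ge0$ of steps, with
\begin{equation}\label{eq:End}
(\ell_d,\ell_{d+1})=\begin{cases}(h,0)&q\text{ odd}\\ (h,h)&q\text{ even.}\end{cases}
\end{equation}
If $\beta/\alpha$ is irrational, the algorithm never stops. In this case infinitely many indices are active, for otherwise the positive sequence $(\ell_k)$ would end in a strictly decreasing arithmetic progression.

Let $M_0$ be the meander of $\F$. Let $M_k$ be obtained from $M_{k-1}$ by replacing the parameter $\ell_{k-1}$ in (\ref{eq:Lengths}) by $\ell_{k+1}$. The vertices of $M_k$ fall into two classes, according to the parity of the label: the class $\Sigma_k$, where $|J_n|=n\ell_k$, and the class $\Sigma_{k+1}$, where $|J_n|=n\ell_{k+1}$. Each interval of $\Sigma_k$ occurs in both $M_{k-1}$ and $M_k$. We identify the two copies by a translation if $\eps_k=1$, and by a reflection if $\eps_k=-1$.

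Let $n\ge0$ be such that $J_{n+1}\subset\Sigma_k$. A \textit{$k$-passage through $n$}, in $M_{k-1}$ or in $M_k$, is a path with edges of types $n-1$ and $n$, whose two ends lie in $J_{n-1}\cup J_{n+1}$ and whose interior vertices, if any, lie in $J_n$. For $n=0$ it is a single edge of type $0$.

\begin{lemma}\label{lemma:Renormalization}
In both $M_{k-1}$ and $M_k$, every edge lies on exactly one $k$-passage. Two vertices of $\Sigma_k$ are joined by a passage through $n$ in $M_{k-1}$ if and only if they are so joined in $M_k$. For $n\ge1$, the numbers $N$ and $N'$ of interior vertices of these two passages satisfy
\begin{equation}\label{eq:N}
N=2j_k+\eps_kN'.
\end{equation}
Moreover $N'\le2$, and $N'=1$ if the ends have different labels.
\end{lemma}

\begin{proof}
For $n=0$ the passages are given by the reflection of $J_1$, which commutes with the identification. Let $n\ge1$, and put $l=|J_{n-1}|$, $r=|J_{n+1}|$ and $L=l+r=2n\ell_k$. Let $s$ and $s'$ be the lengths of $J_n$ in $M_{k-1}$ and $M_k$. Omitting the index $k$, we have $s=jL+\eps s'$.

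In $M_{k-1}$ choose the coordinate so that $J_n=[0,s]$. Then
\begin{equation}\label{eq:Unfold}
\rho_{n-1}(x)=s-(x+l),\qquad \rho_n(s-x)=x+r.
\end{equation}
Thus $\rho_n\rho_{n-1}$ is the translation by $L>0$, and no half-orbit stays in $J_n$. The same holds in $M_k$, which proves the first claim.

Consider the passage starting at $v$. Put $\theta_0=v$ if $v\in J_{n-1}$, and $\theta_0=s-v$ if $v\in J_{n+1}$. Extend this to a sequence $(\theta_i)_{i\in\Z}$ whose increments are alternately $l$ and $r$, with $\theta_1-\theta_0$ equal to the length of the interval containing $v$. Then $\theta_0<0<\theta_1$ and $\theta_{i+2}=\theta_i+L$. By (\ref{eq:Unfold}), the $i$th vertex of the passage is $\theta_i$ or $s-\theta_i$, alternately. Hence $N$ is determined by
\begin{equation}\label{eq:Exit}
\theta_N<s<\theta_{N+1}.
\end{equation}
The last vertex lies at distance $\theta_{N+1}-s$ from $J_n$, in an interval of length $\theta_{N+1}-\theta_N$. This is the interval containing $v$ if and only if $N$ is even. The same description applies in $M_k$, with $s'$ and a sequence $(\theta_i')$.

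If $\eps=1$, then $\theta'_i=\theta_i$. Subtracting $jL$ from (\ref{eq:Exit}) gives $N'=N-2j$, and the last vertex is unchanged.

If $\eps=-1$, then $v$ is reflected in its interval, so that $\theta_i'=-\theta_{1-i}$. Subtracting (\ref{eq:Exit}) from $jL$ gives
$$
\theta'_{2j-N}<s'<\theta'_{2j-N+1},
$$
whence $N'=2j-N$. The last vertex lies in the same interval as before, at distance $\theta'_{N'+1}-s'=s-\theta_N$ from $J_n$. The two distances add up to the length of that interval, so the two last vertices are identified.

Finally $s'<r$, so in $M_k$ an increment $r$ can occur only as the first or the last step of a passage. Thus $N'\le2$, and $N'$ is odd when the labels of the ends differ.
\end{proof}

The lemma puts the components of all the $M_k$ in bijection, with cycles corresponding to cycles. We record two properties of $M_{k-1}$.
\begin{enumerate}
\item[(P1)] If $J_n\subset\Sigma_k$, then $\rho_n$ maps $J_n$ into $J_{n+1}\subset\Sigma_{k-1}$, the latter being longer.
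\item[(P2)] Along a half-orbit, the label of a vertex in $\Sigma_{k-1}$ differs by one from the label of the next vertex in $\Sigma_k$.
\end{enumerate}
By (P1) we may assume that a half-orbit $\gamma_0$ of $M_0$ starts in $\Sigma_0$. We then define half-orbits $\gamma_k$ of $M_k$ recursively: discard the part of $\gamma_{k-1}$ before its first vertex in $\Sigma_k$, and replace each $k$-passage by its counterpart in $M_k$.

Next we turn (\ref{eq:N}) into a linear recursion. For functions on $\Z$ let
$$
Sf(n)=f(n+1),\qquad A=S+S^{-1},\qquad D=S-S^{-1}.
$$
A measure on the vertices of a meander is \textit{invariant} if it is finite on each $J_n$ and preserved by each $\rho_n$. An invariant measure on $M_{k-1}$ restricts to a measure on $\Sigma_k$ which is preserved by exchanging the ends of the passages through any $n$. Transporting it along the passages of $M_k$, we obtain an invariant measure on $M_k$. Starting from $M_0$, we let $\mu_k(n)$ be the measure of $J_n\subset\Sigma_k$. We put $\mu_k(n)=0$ for labels of the other parity, and extend $\mu_k$ to an odd function on $\Z$. These functions are the \textit{masses} of the measure.

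\begin{lemma}\label{lemma:Masses}
The masses of an invariant measure satisfy
\begin{equation}\label{eq:Recursion}
\mu_{k-1}=j_kA\mu_k+\eps_k\mu_{k+1}.
\end{equation}
\end{lemma}

\begin{proof}
Let $J_n\subset\Sigma_{k-1}$, $n\ge1$. Each vertex of $J_n$ is interior to one passage, which has two ends. So the integrals of $N$ and $N'$ over the starting vertices in $J_{n-1}\cup J_{n+1}$ are $2\mu_{k-1}(n)$ and $2\mu_{k+1}(n)$. Now integrate (\ref{eq:N}). At all other $n\ge0$ both sides of (\ref{eq:Recursion}) vanish.
\end{proof}

Define Laurent polynomials by $P_{-1}=0$, $P_0=1$ and
$$
P_k=j_k(z+z^{-1})P_{k-1}+\eps_{k-1}P_{k-2},
$$
with $\eps_0=1$. By induction, (\ref{eq:Recursion}) implies
\begin{equation}\label{eq:Continuant}
\mu_0=P_k(S)\mu_k+\eps_kP_{k-1}(S)\mu_{k+1}.
\end{equation}
Write $(z-z^{-1})P_k=\sum_n c_k(n)z^n$. The function $c_k$ is odd, it vanishes for $n>k+1$, and $c_k=j_kAc_{k-1}+\eps_{k-1}c_{k-2}$.

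\begin{lemma}\label{lemma:c}
For $k,n\ge0$ we have $c_k(n+1)\ge c_{k-1}(n)\ge0$.
\end{lemma}

\begin{proof}
This is clear for $k=0$. If it holds for $k-1$, then $c_{k-1}(n)\ge0$ for all $n\ge0$, and
$c_k(n+1)-c_{k-1}(n)\ge c_{k-1}(n+2)-c_{k-2}(n+1)\ge0$.
\end{proof}

Up to a change of variable, the $P_k$ are Alexander polynomials of two-bridge links, and lemma \ref{lemma:c} is a form of the unimodality proved by Hartley \cite{Hartley}.

\section{Periodic orbits}\label{section:Periodic}

In this section $q$ is odd. We compute all periods, and deduce the first part of theorem \ref{thm:Main}. Let $\widetilde P_k$ be formed like $P_k$, after deleting the first digit, and define
$$
W(z)=P_d(z)+\widetilde P_{d-1}(z)=\sum_i w_iz^i.
$$

\begin{theorem}\label{thm:Periods}
Let $q$ be odd. Then all orbits of $\F$ are periodic. They fall into non-empty families indexed by the integers $n\ge1$ with $n\equiv p\pmod2$, and the orbits of the $n$th family have period
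$$
T_n=\sum_{i=1-n}^{n}w_i .
$$
We have $T_n<q$ for $n\le d$, and $T_n=q$ for $n>d$. The largest label on a cycle of the $n$th family is $n+d$. If $\alpha$ and $\beta$ are integers, then this family contains exactly $n\gcd(\alpha,2\beta)/2$ integer orbits.
\end{theorem}

\begin{proof}
By (\ref{eq:End}) and the congruences preceding it, the non-degenerate intervals of $M_d$ are the $J_n$ with $n\equiv p\pmod 2$, and $|J_n|=nh$. On such an interval $\rho_{n-1}=\rho_n$, so its vertices form cycles of length two. The corresponding cycles of $M_0$ make up the $n$th family. By lemma \ref{lemma:Renormalization}, $M_0$ has no other components.

The counting measure on one of these cycles has $\mu_{d+1}=0$, while $\mu_d$ equals $\pm2$ at $\pm n$ and vanishes elsewhere. By (\ref{eq:Continuant}), $\mu_0+\mu_1=W(S)\mu_d$. Since $w_i=w_{-i}$, the cycle has
\begin{equation}\label{eq:Visits}
2(w_{m-n}-w_{m+n})
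\end{equation}
vertices with label $m$. Summing over $m\ge1$ and halving, we obtain $T_n$.

We have
$$
P_d=\sum_{m\ge1}c_d(m)\,(z^{m-1}+z^{m-3}+\dots+z^{1-m}),
$$
where $c_d(m)\ge0$ and $c_d(d+1)\ge c_0(1)=1$, by lemma \ref{lemma:c}. Together with the same formula for $\widetilde P_{d-1}$, this shows that $w_i>0$ for $|i|\le d$, and $w_i=0$ otherwise. At $z=1$ the recursion reduces to (\ref{eq:ECF}), so $W(1)=(\ell_0+\ell_1)/h=q$. The statements on $T_n$ follow, and (\ref{eq:Visits}) gives the largest label.

For integer parameters, the intervals of $M_0$ have integer lengths. So do those of every $M_k$, by the relation $s=jL+\eps s'$. Hence all reflections and identifications preserve the vertices $x^\pm$ with $x\in\Z$. In $M_d$ the interval $J_n$ contains $2nh$ such vertices, forming $nh$ cycles, and $2h=\gcd(\alpha,2\beta)$.
\end{proof}

\begin{proof}[Completion of the proof of theorem \ref{thm:Main} (i)]
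The differences $\ell_{k-1}-\ell_{k+1}$, $1\le k\le d$, are positive multiples of $2h$ with sum $(q-1)h$. Thus $d\le(q-1)/2$. An orbit of period less than $q$ has labels at most $2d$, so its points satisfy
$$
x<e_{2d}\le\frac{\alpha d(d+1)}2\le\frac{\alpha(q^2-1)}8. \qedhere
$$
\end{proof}

The constant $1/8$ is optimal. Indeed, for $(\ell_0,\ell_1)=((d+1)h,dh)$ the algorithm takes $d=(q-1)/2$ steps. For $d\ge2$ one of the families $n=d-1$, $n=d$ is then present, and it reaches $e_{2d-2}\sim\alpha q^2/8$.

The parameters $\alpha=19$, $\beta=5$, whose periods are plotted in \cite[figure 3]{AV}, are of this kind. Here $d=9$, and $w_i=1$ for $|i|\le9$. So there are exactly ten integer orbits whose period is not $19$: one of period $4$, two of period $8$, three of period $12$ and four of period $16$. The first of them is $\{134,214,215,314\}$.

\section{Escape orbits}\label{section:Escape}

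In this section $q$ is even, and we prove the second part of theorem \ref{thm:Main}.

\begin{lemma}\label{lemma:Escape}
The $t$th vertex of any half-orbit $\gamma_0$ has label $2t/q+O(1)$.
\end{lemma}

\begin{proof}
In $M_d$ we have $|J_n|=nh$ for all $n$, so every $\rho_n$ maps $J_n$ into $J_{n+1}$. In a given component take a vertex $v$ with least label $n$. Then $\rho_{n-1}(v)$ also has label $n$, and from each of these two vertices the path continues through the labels $n+1,n+2,\dots$. Therefore the labels along $\gamma_d$ eventually increase by one at each step.

Two consequences follow. First, applying (P2) $d$ times, we find a constant $C$ such that no label on $\gamma_0$ falls more than $C$ below an earlier one.

Second, $\gamma_d$ has exactly one vertex with each large label. The count in lemma \ref{lemma:Masses} remains valid for the numbers of vertices on the $\gamma_k$ when $n$ is large, since incomplete passages occur only at the start. Comparing (\ref{eq:Recursion}) with (\ref{eq:ECF}), we see by downward induction that $\gamma_k$ has $\ell_k/h$ vertices in $J_n\subset\Sigma_k$, for all large $n$. So $\gamma_0$ has exactly $q$ vertices in $J_n\cup J_{n+1}$, for all large $n$.

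If the $t$th vertex has label $n$, then all vertices with label less than $n-C$ precede it, and all those with label greater than $n+C$ follow it. Hence $t=qn/2+O(1)$.
\end{proof}

\begin{proof}[Completion of the proof of theorem \ref{thm:Main} (ii)]
The vertex $\F^t(x)^+$ lies $2|t|$ edges away from $x^+$, so its label is $n=4|t|/q+O(1)$. Since $e_n=\alpha n^2/8+O(n)$, the result follows.
\end{proof}

\section{Oscillating orbits}\label{section:Oscillating}

In the rest of the paper $\beta/\alpha$ is irrational. In this section we prove the third part of theorem \ref{thm:Main}.

\begin{lemma}\label{lemma:Oscillation}
Let $\gamma_0$ be a half-orbit starting in $J_m\subset\Sigma_0$. Then $\gamma_0$ is unbounded, and infinitely many of its edges have both ends in $J_{m+2}$.
\end{lemma}

\begin{proof}
Let $H_k\in[1,\infty]$ be the upper limit of the labels of the $\Sigma_k$-vertices along $\gamma_k$. Properties (P1) and (P2) give $H_{k-1}=H_k+1$ for all $k\ge1$. Hence every $H_k$ is infinite.

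A \textit{valley at $n$} in $M_k$ is an edge of type $n-1$ with both ends in $J_n\subset\Sigma_k$. If $k\ge1$ and $n\ge2$, such an edge is a $k$-passage through $n-1$ with $N'=0$. Its counterpart in $M_{k-1}$ has $2j_k\ge2$ interior vertices, and the second edge of that counterpart is a valley at $n-1$.

Let $K$ be active. By (P2), the first label of $\gamma_K$ is at most $m+K$, and has the same parity. Since $H_K=\infty$, some $K$-passage of $\gamma_K$ leads from the label $m+K$ to the label $m+K+2$. It has $N'=1$, so its counterpart has $N=2j_K+\eps_K\ge3$ interior vertices. As the types of the edges alternate, this counterpart contains a valley at $m+K+1$, lying on $\gamma_{K-1}$. Applying the previous paragraph $K-1$ times, we arrive at a valley at $m+2$ on $\gamma_0$.

This last edge determines $K$. Indeed, replace it by the counterpart in $M_1$ of the $1$-passage containing it, then do the same from $M_1$ to $M_2$, and so on. The result is a single edge in $M_k$ for each $k<K$, and a path with two edges in $M_K$. Since infinitely many indices are active, we obtain infinitely many edges.
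\end{proof}

Every edge has one end of the form $x^+$, so every orbit of $\F$ oscillates. For the rate of growth we need an arithmetical fact.

\begin{lemma}\label{lemma:BoundedType}
If $\beta/\alpha$ is badly approximable, then the gaps between active indices are bounded, and the ratios $\ell_{k+1}/\ell_k$ are bounded away from $0$ and $1$.
\end{lemma}

\begin{proof}
The number $\ell_1/\ell_0$ is the image of $\beta/\alpha$ under a rational M\"obius transformation, so it is badly approximable. The integers $p_k=P_k(1)$ increase strictly, and induction on (\ref{eq:ECF}) gives
$$
\ell_0=p_k\ell_k+\eps_kp_{k-1}\ell_{k+1},\qquad \ell_{k+1}\equiv\pm p_k\ell_1\pmod{\ell_0}.
$$
By the second relation, there is $c>0$ such that for all $k$
\begin{equation}\label{eq:Dioph}
\min(\ell_{k+1},\,\ell_k-\ell_{k+1})\ge c/p_k.
\end{equation}
If $K$ is active, then $\eps_K=1$ or $p_K\ge3p_{K-1}$, and the first relation gives $p_K\ell_K\le2\ell_0$. Thus $\ell_K-\ell_{K+1}\ge c\,\ell_K/2\ell_0$. Along the neutral indices following $K$, the $\ell_k$ decrease in arithmetic progression with this difference, so there are at most $2\ell_0/c$ such indices. At each of them $p_k\le3p_{k-1}$. Hence $p_k\ell_k$ is bounded over all $k$, and (\ref{eq:Dioph}) gives the claim on the ratios.
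\end{proof}

\begin{proof}[Completion of the proof of theorem \ref{thm:Main} (iii)]
Let $\beta/\alpha$ be badly approximable. Since $e_n\asymp n^2$, we must show that the time at which $\gamma_0$ first reaches a large label $n$ lies between two exponentially growing functions of $n$.

By lemma \ref{lemma:BoundedType} the $j_k$ are bounded, so all passages have at most $C$ edges, for some constant $C$. Start from the first vertex of $\gamma_n$, and apply (P1) $n$ times. A vertex of $\Sigma_k$ within $t$ steps of the start of $\gamma_k$ yields a vertex of $\Sigma_{k-1}$, with the next higher label, within $C(t+2)$ steps of the start of $\gamma_{k-1}$. This gives the upper bound.

For the lower bound, note that by the time $\gamma_0$ reaches the label $n$, it has traversed a path $\omega_0$ on which all labels are at least $n/2$, and whose ends lie in $\Sigma_0$ and have labels differing by at least $n/3$. For $1\le k\le n/12$, trim $\omega_{k-1}$ to its first and last vertices in $\Sigma_k$, and replace the passages, to obtain a path $\omega_k$ in $M_k$. The labels of its ends differ by at least $n/3-2k>0$, so the construction can continue. All its labels are at least $n/3$.

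Let $f_k\ge1$ be the number of $\Sigma_k$-vertices on $\omega_k$. For $n$ large and $m\ge n/4$, lemma \ref{lemma:BoundedType} gives $m\ell_{k-1}\ge(m+1)\ell_k$. So in $M_{k-1}$ the interval $J_m\subset\Sigma_{k-1}$ is at least as long as its neighbours, and every passage through $m$ has $N\ge1$. If $k$ is active, then $N\ge2$, by (\ref{eq:N}) and $N'\le2$. Counting also the two ends of $\omega_{k-1}$, we find $f_{k-1}\ge f_k$ in all cases, and $f_{k-1}\ge2f_k$ for active $k$. The active indices have bounded gaps, so $f_0$ is exponentially large in $n$.
\end{proof}

\section{Invariant measures}\label{section:Measures}

In this section we prove theorem \ref{thm:Measures}. We first classify the possible masses, and then return to the measures.

Let $\cC$ be the cone of sequences $\mu=(\mu_k)_{k\ge0}$ of odd functions on $\Z$ which satisfy (\ref{eq:Recursion}) and
\begin{equation}\label{eq:Cone}
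\mu_k(n)\ge0,\qquad A\mu_k(n)\ge\mu_{k+1}(n)\qquad (k\ge1)
\end{equation}
for all $n\ge0$. Then $\mu_0(n)\ge0$ as well. Let $\cC_0\subset\cC$ consist of the sequences in which $\mu_k$ is supported on the parity class of the labels of $\Sigma_k$. By lemma \ref{lemma:Masses} and (P1), the masses of an invariant measure belong to $\cC_0$.

Inequalities between odd functions are understood to hold on $n\ge0$. The next three lemmas are valid for any sequence of digits with infinitely many active indices.

\begin{lemma}\label{lemma:Shift}
Let a solution of (\ref{eq:Recursion}), not necessarily odd, satisfy (\ref{eq:Cone}) for all $n\ge n_0$. Then $\mu_k(n)\le\mu_{k-1}(n+1)$ for all $k\ge1$ and $n\ge n_0$.
\end{lemma}

\begin{proof}
Put $g_k(n)=\mu_{k-1}(n+1)-\mu_k(n)$. If $k$ is active, then $\mu_{k-1}(n+1)\ge A\mu_k(n+1)$, so $g_k(n)\ge0$. If $k$ is neutral, then $g_k(n)=g_{k+1}(n+1)$, and we proceed to the next active index.
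\end{proof}

For $\mu\in\cC$ and $k,r,m\ge0$, consider the finite sum
$$
\Omega_k(r,m)=\sum_{n\ge1}\bigl[c_k(r+n)\mu_k(m+n)+\eps_kc_{k-1}(r+n)\mu_{k+1}(m+n)\bigr].
$$
By lemmas \ref{lemma:c} and \ref{lemma:Shift}, the second product at $n$ is at most the first product at $n+1$. Hence $\Omega_k(r,m)\ge0$.

\begin{lemma}\label{lemma:Decay}
Let $\mu\in\cC$ and $r,m\ge0$. Then $c_k(r)\mu_k(m)$ and $c_{k-1}(r)\mu_{k+1}(m)$ tend to zero as $k\to\infty$.
\end{lemma}

\begin{proof}
In $\Omega_k$ substitute $c_k=j_kAc_{k-1}+\eps_{k-1}c_{k-2}$ and $\eps_k\mu_{k+1}=\mu_{k-1}-j_kA\mu_k$. The terms containing $A$ telescope, leaving
$$
\Omega_k(r,m)-\Omega_{k-1}(r,m)=j_k\bigl[c_{k-1}(r)\mu_k(m+1)-c_{k-1}(r+1)\mu_k(m)\bigr].
$$
Let $\Gamma(r,m)=\sum_{k\ge1}j_kc_{k-1}(r)\mu_k(m)$. Summing over $k$ and using $\Omega_k\ge0$, we obtain
$$
\Gamma(r+1,m)\le\Omega_0(r,m)+\Gamma(r,m+1).
$$
Since $\Gamma(0,m)=0$ for all $m$, every $\Gamma(r,m)$ is finite, and the terms of these series tend to zero. It remains to note that $\mu_k\le2j_{k+1}A\mu_{k+1}$ and $\mu_{k+1}(m)\le\mu_k(m+1)$.
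\end{proof}

This decay allows us to transfer (\ref{eq:Cone}) from the half-line to the whole line.

\begin{lemma}\label{lemma:Key}
If $\mu\in\cC$, then for all $k\ge1$
\begin{equation}\label{eq:Key}
A^2\mu_k\ge2\mu_k,\qquad A\mu_{k-1}\ge2j_k\mu_k .
\end{equation}
Moreover $\mu_k\to0$ pointwise.
\end{lemma}

\begin{proof}
For an odd function $f$ we have
$$
DP_k(S)f(m)=\sum_{n\ge1}c_k(n)\bigl[f(n+m)+f(n-m)\bigr].
$$
Applying $D$ to (\ref{eq:Continuant}), we find for $m\ge0$
\begin{multline*}
D\mu_0(m)=\Omega_k(0,m)+\Omega_k(m,0)\\
-\sum_{n=1}^m\bigl[c_k(n)\mu_k(m-n)+\eps_kc_{k-1}(n)\mu_{k+1}(m-n)\bigr].
\end{multline*}
By lemma \ref{lemma:Decay}, the last sum tends to zero as $k\to\infty$. So the even function $D\mu_0$ is non-negative on $\Z$.

For $k\ge1$ we apply this conclusion to the sequences
$$
(\mu_k,\mu_{k+1},\dots)\qquad\text{and}\qquad(A\mu_k-\mu_{k+1},\,\mu_k,\,\mu_{k+1},\dots).
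$$
Each lies in the cone for its own digits, the second having first digit $(1,-1)$. It follows that the solution $D\mu$ satisfies (\ref{eq:Cone}) on all of $\Z$. Lemma \ref{lemma:Shift} now gives $D\mu_{k+1}\le SD\mu_k$ on $\Z$, and evenness gives $D\mu_{k+1}\le S^{-1}D\mu_k$. Therefore
$$
AD\mu_{k+1}\le(S^2+S^{-2})D\mu_k=(A^2-2)D\mu_k .
$$
An odd function $f$ with $Df\ge0$ is non-negative on $n\ge0$. Hence $0\le A\mu_{k+1}\le(A^2-2)\mu_k$. Together with $A\mu_{k-1}=j_kA^2\mu_k+\eps_kA\mu_{k+1}$, this proves (\ref{eq:Key}).

Consequently $\mu_{k-1}\ge A\mu_k-\mu_{k+1}\ge\mu_{k+1}$ for all $k\ge1$, and $\mu_{k-1}\ge A\mu_k\ge2\mu_{k+1}$ for active $k$. So $\mu_k\to0$ along one parity class of $k$. By (\ref{eq:Cone}), the same holds along the other.
\end{proof}

\begin{lemma}\label{lemma:Inverse}
The map $\mu\mapsto A\mu=(A\mu_k)_{k\ge0}$ is a bijection of $\cC$.
\end{lemma}

\begin{proof}
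Clearly $A\cC\subset\cC$. If the difference $f$ of two elements of $\cC$ satisfies $Af=0$, then $f_{k-1}=\pm f_{k+1}$. As $f_k\to0$, we get $f=0$, so the map is injective.

Let $\mu\in\cC$. For $K\ge k\ge1$ with $K\equiv k\pmod2$, define
$$
s_{K+2,K}=0,\qquad s_{k,K}=j_k\mu_k+\eps_ks_{k+2,K}.
$$
We show by downward induction that
\begin{equation}\label{eq:Tail}
0\le s_{k,K}\le A\mu_{k-1}-\mu_k .
\end{equation}
For $k=K+2$ this is (\ref{eq:Cone}). Assume it for $k+2$. Then $s_{k+2,K}\le A\mu_{k+1}-\mu_{k+2}\le\mu_k$, so $s_{k,K}\ge0$. The upper bound follows from (\ref{eq:Key}). If $\eps_k=-1$, then $s_{k,K}\le j_k\mu_k\le A\mu_{k-1}-\mu_k$. If $\eps_k=1$, then
$$
s_{k,K}\le j_k\mu_k+A\mu_{k+1}\le j_kA^2\mu_k-\mu_k+A\mu_{k+1}=A\mu_{k-1}-\mu_k .
$$

For $K'>K$ we have $|s_{k,K'}-s_{k,K}|=s_{K+2,K'}\le\mu_K$ on $n\ge0$. So $s_{k,K}$ converges pointwise as $K\to\infty$, to a limit which we call $\mu'_{k-1}$. By (\ref{eq:Recursion}), $As_{k,K}=\mu_{k-1}\pm\mu_{K+1}$, whence $A\mu'=\mu$. Finally,
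$$
\mu'_{k-1}=j_k\mu_k+\eps_k\mu'_{k+1},\qquad 0\le\mu'_{k+1}\le\mu_k=A\mu_k',
$$
and $\mu'_1\ge0$. Thus $\mu'\in\cC$.
\end{proof}

We now construct the extreme rays of $\cC_0$. Let $U_\lambda$ be the odd function with $AU_\lambda=\lambda U_\lambda$ and $U_\lambda(1)=1$. For $n\ge1$, $U_\lambda(n)$ is a polynomial in $\lambda$ of degree $n-1$, positive for $\lambda\ge2$. For $\lambda\ge2$ consider the recursion
\begin{equation}\label{eq:Scalar}
u_{k-1}=j_k\lambda u_k+\eps_ku_{k+1}.
\end{equation}
The Wronskian of two solutions has constant absolute value, so any two solutions tending to zero are proportional.

Let $u^K_k(\lambda)$, $0\le k\le K+1$, be the solution with $u^K_{K+1}=0$, scaled so that $u_0^K=\ell_0$. By downward induction it is decreasing in $k$, and $u^K_{k-1}\ge2u^K_k$ at active $k\le K$. So every limit point as $K\to\infty$ is a solution tending to zero. Hence $u^K_k(\lambda)$ converges, to a limit $u_k(\lambda)$, and $u_k(2)=\ell_k$. We define $\psi^\lambda\in\cC_0$ by letting $\psi_k^\lambda=u_k(\lambda)U_\lambda$ on the parity class of $\Sigma_k$. Then $A^2\psi^\lambda=\lambda^2\psi^\lambda$.

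\begin{proposition}\label{prop:Cone}
Every $\mu\in\cC_0$ has the form $\int\psi^\lambda\,d\sigma(\lambda)$, for a unique measure $\sigma$ on $[2,\infty)$.
\end{proposition}

\begin{proof}
Suppose first that $f\in\cC_0$ satisfies $A^2f=\lambda^2f$, with $\lambda\ge1$. Being odd, $f_k$ is a multiple $u_kU_\lambda$ on its parity class. If $\lambda=2\cos\omega<2$, then $U_\lambda(n)=\sin n\omega/\sin\omega$ takes both signs on the positive integers of either parity, so $f=0$. If $\lambda\ge2$, then $(u_k)$ solves (\ref{eq:Scalar}) and tends to zero, so $f$ is a multiple of $\psi^\lambda$.

The operator $A^2-1=S^2+1+S^{-2}$ preserves non-negativity of odd functions: its value at $n=1$ is $f(3)$. Hence it preserves $\cC$. By lemma \ref{lemma:Inverse}, so do $B=A^{-2}$ and $1-B=(A^2-1)B$.

Let $\phi$ be a linear functional which is non-negative on $\cC$. Then
$$
\phi\bigl(B^r(1-B)^i\mu\bigr)\ge0\qquad\text{for all }r,i\ge0.
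$$
By Hausdorff's moment theorem \cite[section VII.3]{Feller}, this means that the numbers $\phi(B^r\mu)$, $r\ge0$, are the moments of a unique positive measure on $[0,1]$.

Let $\sigma_{k,n}$ be the measure obtained from $\phi(\mu)=\mu_k(n)$, $n\ge0$, extended oddly in $n$. By uniqueness, these measures satisfy (\ref{eq:Recursion}) and (\ref{eq:Cone}), and they vanish when $n$ has the wrong parity. Take their densities with respect to a common finite measure. At almost every $s\in[0,1]$, the densities form an element $f$ of $\cC_0$, and the identities $A^2B^{r+1}=B^r$ give $sA^2f=f$. By the first paragraph, either $f=0$, or $s=\lambda^{-2}$ with $\lambda\ge2$ and $f$ is a multiple of $\psi^\lambda$. Integration over $s$ gives the representation.

For any such representation, the injectivity of $A$ gives $B^r\mu=\int\lambda^{-2r}\psi^\lambda\,d\sigma$. Fix a label $n$ of $\Sigma_0$. Then $\mu$ determines all moments of $\lambda^{-2}$ with respect to the finite measure $U_\lambda(n)\,d\sigma$, and hence it determines $\sigma$.
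\end{proof}

Now let $\nu$ be a locally finite $\F$-invariant measure. Every orbit has infinitely many points in some bounded set, by theorem \ref{thm:Main} (iii), so $\nu$ has no atoms. Invariance means that the images of $\nu$ under $R_0$ and $R_1$ are the same measure $\nu^-$. Placing $\nu/2$ on the vertices $x^+$ and $\nu^-/2$ on the vertices $x^-$, we obtain an invariant measure on $M_0$, whose masses we call the masses of $\nu$.

The measures $\nu$ and $\nu^-$ agree on each $J_n\cup J_{n+1}$, $n\ge0$, and hence on each $J_n$. Thus $\mu_0(n)+\mu_1(n)=\nu(J_n)$. These numbers determine all the $\mu_k$, by (\ref{eq:Recursion}).

\begin{lemma}\label{lemma:Unique}
A locally finite $\F$-invariant measure is determined by its masses.
\end{lemma}

\begin{proof}
Let $\nu$ and $\tilde\nu$ have the same masses, and put
$$
G(x)=(\nu-\tilde\nu)[0,x],\qquad G^-(x)=(\nu^--\tilde\nu^-)[0,x].
$$
These functions are continuous and vanish at every $e_n$, so $G^-\circ\rho_n=-G$ on $J_n\cup J_{n+1}$. Therefore both $R_0$ and $R_1$ reflect the components of $\{G\ne0\}$ onto those of $\{G^-\ne0\}$, and $\F$ permutes the former by translations.

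A bounded set meets only finitely many components of a given length. Since every orbit visits a bounded set infinitely often, each component is fixed by a power of $\F$, and so consists of periodic points. But all orbits are unbounded. Hence $G=0$.
\end{proof}

\begin{lemma}\label{lemma:Existence}
For each $\lambda\ge2$ there is a locally finite $\F$-invariant measure $\nu_\lambda$ with masses $\psi^\lambda$. It depends measurably on $\lambda$.
\end{lemma}

\begin{proof}
Replace the parameters $\ell_0,\ell_1$ of $M_0$ by $\ell_0^K,\ell_1^K$, where $\ell_k^K=u_k^K(2)$. The resulting meander renormalizes with the first $K$ digits, and ends at $(\ell_K^K,0)$. As in section \ref{section:Periodic}, it consists of families of cycles. On the $n$th family take the multiple of Lebesgue measure for which $\mu_K(n)=u_K^K(\lambda)U_\lambda(n)$. By lemma \ref{lemma:Masses}, the masses of this invariant measure are $u_k^K(\lambda)U_\lambda(n)$ on the appropriate parity classes. Forget the signs of the vertices, and let $\Phi_K$ be the distribution function of the resulting measure on $[0,\infty)$.

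Let $\Lambda$ be the set of non-negative elements of $\Z\ell_0+\Z\ell_1$. It is countable and dense, it contains the $e_n$, and it is preserved by the $\rho_n$. For $x=i\ell_0+i'\ell_1\in\Lambda$ put $x^K=i\ell^K_0+i'\ell^K_1$. Since $x^K\to x$, any finitely many of these points are in the same order as their limits, when $K$ is large. Along a subsequence, $\Phi(x)=\lim\Phi_K(x^K)$ exists for all $x\in\Lambda$. The function $\Phi$ is non-decreasing, its increments over the $J_n$ are given by $\psi^\lambda$, and
\begin{equation}\label{eq:Phi}
\Phi(x)+\Phi(\rho_n(x))=\Phi(e_{n-1})+\Phi(e_{n+1}),\qquad x\in\Lambda\cap(J_n\cup J_{n+1}).
\end{equation}

Define the jump at a vertex $v$ as the infimum of $\Phi(y)-\Phi(x)$ over $x,y\in\Lambda$ with $x<v<y$. By (\ref{eq:Phi}), the jump is constant on each component of $M_0$. The jumps at the vertices $x^+$ of a bounded set have a finite sum, so lemma \ref{lemma:Oscillation} forces all jumps to vanish. Thus $\Phi$ extends continuously to $[0,\infty)$. The measure $\nu_\lambda=d\Phi$ is preserved by every $\rho_n$, and hence by $\F$.

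By lemma \ref{lemma:Unique}, the limit does not depend on the subsequence. So $\Phi(x)$ is a pointwise limit of continuous functions of $\lambda$.
\end{proof}

\begin{proof}[Completion of the proof of theorem \ref{thm:Measures}]
Since $0\le u_1(\lambda)\le u_0(\lambda)=\ell_0$, the invariant measure $\int\nu_\lambda\,d\sigma$ is locally finite precisely when all moments of $\sigma$ are finite. By proposition \ref{prop:Cone} and lemma \ref{lemma:Unique}, every locally finite invariant measure has this form, for a unique $\sigma$.

This correspondence is an isomorphism of cones. The ergodic measures are the extreme ones, so they correspond to the point masses. Lebesgue measure has the masses $\psi^\lambda$ with $\lambda=2$; hence it equals $\nu_2$, and it is ergodic. Finally, an invertible ergodic transformation of a non-atomic measure space is conservative. So almost every orbit enters every interval with rational end-points.
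\end{proof}

To compare with \cite{H14}, observe that the $J_n$ are the projections of a zigzag of diagonals of $Q$. On Hooper's deformed surface $S_c$, $c=\cosh\tau>1$, these diagonals are alternately parallel to two fixed directions, and in each direction their lengths are proportional to $\sinh(n\tau/2)$. Thus the measure that he pulls back from $S_c$ corresponds to $\nu_\lambda$ with $\lambda^2=2c+2$.

\end{document}
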